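# A short proof of Tabachnikov's magnetic analogue of Hilbert's fourth problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabachnikov described all homogeneous Lagrangians in the plane whose extremals are the counterclockwise circles of a fixed radius. We give a short proof that uses only Euler's identity, the chain rule, and the fact that a gradient has no curl. Because the circles are translates of one another, the curl of the momentum is constant along each circle, and this curl is the density in Tabachnikov's formula. The proof needs only two derivatives of the Lagrangian. It also yields his formulas for the symplectic form on the space of circles and for the length of a closed curve.

## 1. The theorem

Fix $R>0$. A *Lagrangian* is a $C^2$ function $L(x,v)$, defined for $x\in\mathbb R^2$ and $v\in\mathbb R^2\setminus\{0\}$, with $L(x,sv)=sL(x,v)$ for $s>0$. Homogeneity gives
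$$
L_v(x,sv)=L_v(x,v),\qquad L=v\cdot L_v\quad\text{(Euler's identity)}.
$$
An *extremal* is a regular $C^2$ curve satisfying the Euler–Lagrange equation $\frac{d}{ds}L_v=L_x$. This property is unchanged by orientation-preserving reparametrization.

We call $L$ *quadratically convex* if $w\cdot L_{vv}(x,v)w>0$ whenever $w$ is not a multiple of $v$. For positive $L$, this says that the indicatrices are quadratically convex, which is the standing assumption in [T]. We do not assume that $L$ is positive (see Remark 1).

Put
$$
n(\phi)=(\cos\phi,\sin\phi),\qquad t(\phi)=(\sin\phi,-\cos\phi).
$$
Then $t'=n$, $\;n'=-t$, and $t(\alpha+\pi/2)=(\cos\alpha,\sin\alpha)$.

**Theorem** (Tabachnikov [T, Theorem 6], for smooth $L$). *Suppose that every counterclockwise circle of radius $R$ is an extremal of the Lagrangian $L$. Then there are a continuous function $g$ and $C^1$ functions $a,b$ on the plane such that, for $v=r(\cos\alpha,\sin\alpha)$ with $r>0$,*
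$$
L(x,v)=r\left(\int_0^{\alpha+\pi/2}\cos(\alpha-\phi)\,g\bigl(x+Rn(\phi)\bigr)\,d\phi+a(x)\cos\alpha+b(x)\sin\alpha\right). \tag{1}
$$
*With respect to the density $g$, the centre of mass of every circle of radius $R$ is its centre:*
$$
\int_0^{2\pi}g\bigl(x+Rn(\phi)\bigr)\,n(\phi)\,d\phi=0\quad\text{for all }x. \tag{2}
$$
*The functions $a,b$ satisfy*
$$
a_{x_2}-b_{x_1}=\frac1R\,g(x_1+R,x_2). \tag{3}
$$
*If $L$ is quadratically convex, then $g>0$. If $L$ is smooth, so are $g,a,b$.*

Some convexity is needed for the positivity of $g$, since $L$ and $-L$ have the same extremals.

## 2. Earlier work and what is new

**The original proof.** The proof in [T] has five stages.

1. Eliminate the acceleration from the Euler–Lagrange equation.
2. Regard $L$ as the support function of the figuratrix, and express it through the radius of curvature $f$ of that curve.
3. Compute $L_{vv}$, $L_{vx}$ and $L_x$ in polar coordinates, obtaining an integro-differential equation for $f$.
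4. Differentiate this equation to obtain a transport equation.
5. Solve the transport equation by characteristics.

I know of no other published proof of this theorem. The later papers [AB], [CM] and [La] refer to [T] for it.

**General methods.** Two general approaches also apply to problems of this kind.

The first is Darboux's method [D], of which the proof above is essentially an instance. One differentiates the Euler–Lagrange equation, solves a transport equation for the velocity Hessian, integrates twice, and returns to the original equation to constrain the constants of integration. See [CMS1] for a modern treatment.

The second is symplectic reduction. One identifies the extremals with the characteristics of the Hilbert 2-form, shows that this form descends to the space of extremals, and recovers the Lagrangian from it; see [CMS2]. Álvarez Paiva and Berck [AB] combine this with a Crofton formula to settle the reversible case on surfaces. As they point out, their construction does not give non-reversible metrics.

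**What is new.** The contribution here is the proof. We define $g$ as the *curl of the momentum in the position variable*, and only at the end identify it with the velocity Hessian. This has three effects.

- The fact that $g$ depends only on the centre of the circle reduces to the vanishing of the curl of a gradient. There is no transport equation to derive or solve.
- Condition (3) becomes a special case of the definition of $g$.
- Formula (1), condition (2) and positivity are all read off from one identity, equation (8) below.

The proof uses no support functions, no differential operators in polar coordinates, and no differential forms. It also works for $C^2$ Lagrangians, whereas the transport equation involves third derivatives of $L$.

The principles behind the argument are classical. The conservation of the curl is an instance of Poincaré's integral invariant [A, §44], which for a family of translates has a one-line proof. For straight lines, the corresponding fact is Hamel's criterion that the curl vanishes [H]. Neither result is assumed below.

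## 3. Proof of the theorem

For a plane vector field $W$, write $\operatorname{rot}W=\partial_2W_1-\partial_1W_2$. This is minus the usual curl, to match (3). The operators $\nabla$ and $\operatorname{rot}$ always act on the point of the plane, with $\phi$ fixed. Since $n=(-t_2,t_1)$,
$$
\nabla(W\cdot t)-(t\cdot\nabla)W
=\bigl(t_2(\partial_1W_2-\partial_2W_1),\ t_1(\partial_2W_1-\partial_1W_2)\bigr)
=(\operatorname{rot}W)\,n. \tag{4}
$$

The counterclockwise circle with centre $c$ is $\phi\mapsto c-Rn(\phi)$, and its velocity is $Rt(\phi)$. Write the momentum both as a function of the point and as a function of the centre:
$$
P(x,\phi)=L_v\bigl(x,t(\phi)\bigr),\qquad Q(c,\phi)=P\bigl(c-Rn(\phi),\phi\bigr).
$$

**Step 1. The curl of the momentum depends only on the centre.** Changing $c$ translates the circle and leaves its velocity unchanged. So the Euler–Lagrange equation along the circle reads
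$$
\partial_\phi Q=\nabla_c\,L(c-Rn,Rt)=R\,\nabla(Q\cdot t), \tag{5}
$$
where the second equality is Euler's identity. Integrating in $\phi$ gives
$$
Q(c,\phi)=Q(c,0)+\nabla S(c,\phi),\qquad
S(c,\phi)=\int_0^\phi L\bigl(c-Rn(\psi),Rt(\psi)\bigr)\,d\psi. \tag{6}
$$
The function $S$ is $C^2$, so $\operatorname{rot}\nabla S=0$. Hence
$$
g(c):=R\operatorname{rot}Q(c,\phi) \tag{7}
$$
does not depend on $\phi$.

**Step 2. Turn the direction at a fixed point.** Differentiate $P(x,\phi)=Q(x+Rn(\phi),\phi)$ in $\phi$. Using (5), (4) and (7), we get
$$
\partial_\phi P=\partial_\phi Q-R(t\cdot\nabla)Q
=R\bigl[\nabla(Q\cdot t)-(t\cdot\nabla)Q\bigr]
=g(x+Rn)\,n. \tag{8}
$$

**Step 3. Read off the statements.** Put $(a(x),b(x))=P(x,0)$. By Euler's identity and (8),
$$
L(x,v)=v\cdot P(x,\alpha+\pi/2)
=v\cdot\left((a,b)+\int_0^{\alpha+\pi/2}g\bigl(x+Rn(\phi)\bigr)\,n(\phi)\,d\phi\right).
$$
This is (1), because $v\cdot n(\phi)=r\cos(\alpha-\phi)$.

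Since $P$ is $2\pi$-periodic in $\phi$, integrating (8) over a period gives (2). Equation (7) at $\phi=0$ and $c=(x_1+R,x_2)$ is (3).

Finally, $\partial_\phi P=L_{vv}(x,t)\,n$ by the definition of $P$. So (8) gives
$$
g(x+Rn)=n\cdot L_{vv}(x,t)\,n,
$$
which is positive if $L$ is quadratically convex. The regularity of $g,a,b$ is immediate from their definitions. ∎

## 4. The converse and the companion theorems

The proof of the theorem is complete. This section shows that the same formulas give the rest of Tabachnikov's characterization.

**Proposition 1 (converse).** *Let $g,a,b$ be smooth functions satisfying (2) and (3), with $g>0$. Then (1) defines a smooth, quadratically convex Lagrangian whose extremals are exactly the counterclockwise circular arcs of radius $R$.*

*Proof.* Define
$$
P(x,\phi)=(a(x),b(x))+\int_0^\phi g\bigl(x+Rn(\psi)\bigr)\,n(\psi)\,d\psi .
$$
By (2), $P$ is $2\pi$-periodic in $\phi$. Formula (1) says that $L(x,v)=v\cdot P(x,\phi)$ for $v=rt(\phi)$, so $L$ is well defined and smooth.

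Since $v\cdot\partial_\phi P=0$, we have $L_v=P$. Therefore $L_{vv}(x,t)\,t=0$ and $L_{vv}(x,t)\,n=g(x+Rn)\,n$, which proves quadratic convexity.

Next,
$$
R\operatorname{rot}\bigl[g(x+Rn(\psi))\,n(\psi)\bigr]
=R(\cos\psi\,\partial_2g-\sin\psi\,\partial_1g)
=\partial_\psi\bigl[g(x+Rn(\psi))\bigr].
$$
Integrating and using (3) gives $R\operatorname{rot}P(x,\phi)=g(x+Rn(\phi))$.

Now take a curve parametrized by Euclidean arc length, with tangent $t(\phi(s))$ and signed curvature $\kappa=\phi'(s)$. By (4),
$$
\frac{d}{ds}L_v-L_x=\kappa\,\partial_\phi P+(t\cdot\nabla)P-\nabla(P\cdot t)
=\Bigl(\kappa-\frac1R\Bigr)\,g(x+Rn)\,n .
$$
This vanishes exactly when $\kappa=1/R$. ∎

The *Hilbert form* of $L$ is the 1-form $\lambda=P\cdot dx$ on the space of pairs (point, direction). The canonical 2-form $\omega$ on the space of extremals is, by definition, the form that pulls back to $d\lambda$. We identify a circle with its centre $c$.

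**Proposition 2** (cf. [T, Theorems 7 and 8, Corollary 9]). *Under the hypothesis of the theorem, the following hold.*

1. *The canonical 2-form is $\omega=-\frac1R\,g(c)\,dc_1\wedge dc_2$.*
2. *All counterclockwise circles of radius $R$ have the same $L$-length $C$.*
3. *Let $\gamma$ be a closed regular $C^2$ curve with rotation number $m$. Let $\Gamma$ be obtained by moving each point of $\gamma$ a distance $R$ along the left normal. Then*
$$
\int L(\gamma,\dot\gamma)\,ds=\operatorname{Area}_\omega(\Gamma)+mC,
$$
*where the signed area $\operatorname{Area}_\omega(\Gamma)$ is the integral over $\Gamma$ of a primitive of $\omega$.*
4. *The integral of $g$ over every disc of radius $R$ equals $RC$.*

*Proof.* Use the coordinates $(c,\phi)$, with $\phi\in\mathbb R$, and put $\theta=Q(c,0)\cdot dc$. We have $dx=dc+Rt\,d\phi$ and $\partial_\phi S=R\,Q\cdot t$. So (6) gives
$$
\lambda=Q\cdot dc+R\,(Q\cdot t)\,d\phi=\theta+dS. \tag{9}
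$$
Hence $d\lambda=d\theta$, and item 1 follows from (7).

Taking $\phi=2\pi$ in (6) gives $\nabla S(c,2\pi)=0$. This is item 2, and it implies $S(c,\phi+2\pi)=S(c,\phi)+C$.

For item 3, integrate (9) along the tangent lift of $\gamma$. By Euler's identity, the left side gives the $L$-length of $\gamma$. On the right side, $c$ traces $\Gamma$ and $\phi$ increases by $2\pi m$.

For item 4, integrate (9) over $0\le\phi\le2\pi$ with $x$ fixed. Here $\lambda$ vanishes, and $c=x+Rn(\phi)$ runs counterclockwise around the disc $D$ of radius $R$ centred at $x$. Green's theorem gives $0=-\frac1R\int_Dg+C$. ∎

Theorem 8 of [T] is item 3 for a simple counterclockwise curve, for which $m=1$.

## 5. Two remarks on the hypotheses

**Remark 1 (the sign of $L$).** If $\gamma$ is a counterclockwise circle of radius $2R$, then $\Gamma$ is a counterclockwise circle of radius $R$. By Proposition 2, the $L$-length of $\gamma$ is $-C+C=0$. So no Lagrangian as in the theorem is positive on the whole plane, which is why we did not assume positivity. This failure of global positivity is known; see the discussion of Shen's circle example in [CMS1].

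**Remark 2 (metrics on a domain).** The proof also covers Lagrangians, and in particular positive Finsler metrics, that are defined only over an open disc. More generally, let $\Omega$ be an open set that meets each circle of radius $R$ in a connected set.

In Step 1, integrate (5) along any compact arc contained in $\Omega$, instead of starting at $\phi=0$. Nearby translates of that arc also lie in $\Omega$, so $\operatorname{rot}Q$ takes the same value at its two ends. Thus (7) defines $g$ at the centre of every circle that meets $\Omega$. Steps 2 and 3 take place at a fixed point $x$. They give (1), (2), (3) and the positivity statement for all $x\in\Omega$, with no change.
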